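# Decoupling of the dimer binding energy from the scale anomaly of two-dimensional Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-dimensional Fermi gas responds to slow compression almost as if it were scale invariant, even when the dimer binding energy is the largest energy in the problem. We prove that this energy drops out. At every coupling and temperature, the pressure, the adiabatic bulk modulus and the anomaly $\gamma_2$ are bounded by a universal constant times the energy density measured from the dimer threshold. We also derive a bulk viscosity sum rule, for an improved stress operator, whose integrand is nonnegative and whose total weight obeys the same bound. On the BEC side at $T=0$, this replaces bounds of order $n|\varepsilon_b|$ by bounds of order $n\epsilon_F/|\ln k_Fa_2|$. Both results follow from an operator inequality valid for all particle numbers.

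---

A scale-invariant gas in an isotropic harmonic trap of frequency $\omega_0$ breathes at exactly $2\omega_0$ and has no bulk viscosity [1,2]. In two dimensions (2d), a contact interaction has this symmetry classically but loses it on quantization [3,4]. Two fermions of opposite spin always bind, with energy $\varepsilon_b=-1/ma_2^2$. Yet the first experiment saw no shift of the breathing mode [5], and later ones found shifts only at the percent level [6,7].

Taylor and Randeria [8] traced the shift to a quantity $\gamma_2$, which they tied to the bulk viscosity spectral function:

$$\gamma_2\equiv 2P-\rho c_s^2,\qquad \frac2\pi\int_0^\infty d\omega\,\zeta(\omega)=\gamma_2+\frac{C}{4\pi m}.\tag{1}$$

Here $c_s$ is the adiabatic sound speed and $C$ the contact density. They removed the last term by subtracting a rescaled two-body spectrum from $\zeta$. They argued that the pressure, the compressibility and the low-energy spectral weight contain nothing on the scale $|\varepsilon_b|$. They also conjectured that $P/n\epsilon_F$ varies slowly with $g_2=\ln k_Fa_2$ at all temperatures.

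The sum rule does not establish these claims. After the subtraction the integrand has no definite sign, so a small integral constrains nothing. Before it, positivity gives only $\gamma_2\ge -C/4\pi m$, and on the BEC side $C/4\pi m\simeq n\epsilon_Fe^{2|g_2|}$.

Later work computed $\zeta$ in virial and Luttinger–Ward approximations [9]. Fujii and Nishida [10] corrected the Kubo formula, confirmed (1), and showed that the weight below threshold vanishes for noninteracting dimers. Goto [11] recently proved $H\ge -N|\varepsilon_b|/2$ for all $N$. That result controls the energy, whereas $\gamma_2$ is a second derivative of the energy.

Our goal is to bound this second derivative, and the associated spectral weight, in the fully interacting gas.

***Results—*** We consider a spin-balanced gas with zero-range interactions and entropy per particle $s$. We measure energies from the dimer threshold:

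$$\tilde H=H+N|\varepsilon_b|/2,\qquad \tilde\varepsilon=\varepsilon+n|\varepsilon_b|/2 .$$

Throughout, $K$ and $c$ denote positive pure numbers that may change from line to line. They do not depend on $N$, the area $V$, $T$ or $a_2$.

First, at every coupling and temperature,

$$P\le K\tilde\varepsilon,\qquad \rho c_s^2\le K\tilde\varepsilon,\qquad |\gamma_2|\le K\tilde\varepsilon.\tag{2}$$

Second, we construct a stress operator that differs from the usual one by a total time derivative. Its spectral function $\zeta_Y(\omega)\ge0$ obeys

$$\frac2\pi\int_0^\infty d\omega\,\zeta_Y(\omega)=\gamma_2+w\le K\tilde\varepsilon,\qquad |w|\le K\tilde\varepsilon .\tag{3}$$

No subtraction is made, and the explicit expectation value $w$ replaces the large term $C/4\pi m$.

Third, with $\mathcal L=1+\max(0,-g_2)$,

$$\tilde\varepsilon\le K\,\frac{n\epsilon_F}{\mathcal L}+nTs,\qquad\text{and at }T=0:\quad c\,\frac{n\epsilon_F}{\mathcal L}\le P\le K\,\frac{n\epsilon_F}{\mathcal L}.\tag{4}$$

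Thus no term of order $n|\varepsilon_b|$ remains in (2) or (3).

As in Refs. [8,10], we pass to the thermodynamic limit in exact finite-system identities and use stability, $P\ge0$ and $c_s^2\ge0$. Identifying $\zeta_Y(0)$ with the usual $\zeta(0)$ requires one further hypothesis, stated after Eq. (12). Equations (2)–(4) do not use it.

***Rescaling the dimers—*** Set $\hbar=m=1$, and $a_2=1$ at the coupling of interest. With $e=(1-\nabla^2)/2$,

$$\tilde H=\sum_\sigma\int c_\sigma^\dagger\, e\,c_\sigma-U\!\int b^\dagger b,\qquad b=c_\downarrow c_\uparrow,\qquad \frac1U=\int\!\frac{d^2p}{(2\pi)^2}\frac1{p^2+1}.$$

A single-particle momentum cutoff is removed at fixed $N$, so that $U\to0$. The pair field $\Delta=Ub$ stays finite: $\Delta\psi/2\pi$ is the coefficient of $\ln(1/r)$ in the wavefunction. The limit is the standard zero-range Hamiltonian [12], whose form domain is independent of $a_2$. We use a large periodic box and drop terms exponentially small in its side.

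At scattering length $e^\delta$,

$$\tilde H(\delta)=\tilde H+\frac{\delta}{2\pi}\hat C+\frac N2\,(e^{-2\delta}-1),\qquad \hat C=\int\Delta^\dagger\Delta .$$

The large term in (1) arises because a sudden change of $a_2$ breaks dimers. We therefore resize the dimers along with $a_2$, in the spirit of Kato's adiabatic transformation [13].

Let $d$ be the normalized dimer at rest. Its counterpart at scattering length $e^\delta$ is $e^{\delta D}d$, where $D=-(1+\mathbf r\cdot\nabla)$. The functions $d$, $Dd$, $D^2d$ span the same space as $\alpha_j(p)=(p^2+1)^{-j}$, $j=1,2,3$. Let $\mathsf P$ project onto this space, and define a real antisymmetric matrix $\Gamma$ by $\mathsf PD\mathsf P=\sum\Gamma_{jk}|\alpha_j\rangle\langle\alpha_k|$.

Write $c(u)=\int u\,c$ for real $u$, and $u_x=u(\cdot-x)$. Let $f_t$ be the kernel of $e^{-te}$, and $G(x)=e^{-x^2}/\pi$. We define

$$B_j(x)=\int\! dx'\,G(x'-x)\int_0^\infty\!\! dt\,\frac{t^{j-1}}{(j-1)!}\,c_\downarrow(f_{t,x'})c_\uparrow(f_{t,x'}),\qquad Y=\sum_{jk}\Gamma_{jk}\int\! dx\,B_j^\dagger B_k .\tag{5}$$

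The operator $Y$ is anti-Hermitian and acts as $\mathsf PD\mathsf P$ on a pair at rest. Hence

$$e^{\delta Y}d=e^{\delta D}d+O(\delta^3).\tag{6}$$

Expand $e^{-\delta Y}\tilde H(\delta)e^{\delta Y}=\tilde H+\delta H_1+\tfrac12\delta^2H_2+\dots$, where

$$H_1=-N+\frac{\hat C}{2\pi}+[\tilde H,Y],\qquad H_2=2N+\Big[\frac{\hat C}{\pi}+[\tilde H,Y],\,Y\Big].\tag{7}$$

**Theorem.** *For every $N_\uparrow=N_\downarrow$, as quadratic forms,*

$$-K\tilde H\le H_1\le K\tilde H,\qquad -K\tilde H\le H_2\le K\tilde H.\tag{8}$$

The proof is in the Supplemental Material. We write $\tilde H$ as a sum of squares and deduce that it controls every local departure from a gas of isolated, slow dimers. By (6), $H_1$ and $H_2$ are sensitive only to such departures.

***Viscosity sum rule—*** The usual pressure operator is $\Sigma=H+\hat C/4\pi$. We replace it by

$$\Sigma_Y=\Sigma+\tfrac12[H,Y]=\tilde H+\tfrac12H_1 .\tag{9}$$

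This is a quantum analog of passing from the atomic to the molecular stress of a classical liquid [14]. Both operators have equilibrium average $PV$, so (8) gives $P\le K\tilde\varepsilon$.

For canonical weights $p_i$, let $(A|A)$ be the static (Kubo) susceptibility of $A$. Let $A_\perp$ be $A-\langle A\rangle$ with its component along $H$ removed. The corrected Kubo formula [10], applied to (9), reads

$$\zeta_Y(\omega)=\frac\pi V\sum_{ii'}\frac{p_i-p_{i'}}{E_{i'}-E_i}\,|\langle i'|\Sigma_{Y\perp}|i\rangle|^2\,\delta(\omega-E_{i'}+E_i)\ \ge0 .$$

Its weight is $\frac2\pi\int_0^\infty\zeta_Y=(H_{1\perp}|H_{1\perp})/4V$.

Unitary transformations leave the spectrum unchanged. Perturbation theory at fixed $n$ and $s$, with primes denoting $\partial/\partial g_2$, therefore gives

$$V\tilde\varepsilon'=\langle H_1\rangle,\qquad V\tilde\varepsilon''=\langle H_2\rangle-(H_{1\perp}|H_{1\perp}).\tag{10}$$

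The projection accounts for the difference between fixed $T$ and fixed $s$.

By dimensional analysis, $\tilde\varepsilon/n^2$ depends only on $g_2$ and $s$. It follows that $P=\tilde\varepsilon+\tilde\varepsilon'/2$ and $\gamma_2=-P'/2=-\tilde\varepsilon'/2-\tilde\varepsilon''/4$. Inserting (10), we find

$$\frac2\pi\int_0^\infty d\omega\,\zeta_Y=\gamma_2+w,\qquad w=\frac{\langle 2H_1+H_2\rangle}{4V}.\tag{11}$$

As a check, $Y=0$ gives $w=C/4\pi$ and recovers (1).

For the choice (5), the theorem gives $|w|\le K\tilde\varepsilon$. Positivity of $\zeta_Y$ implies $\gamma_2\ge-w$, and stability implies $\gamma_2\le2P\le K\tilde\varepsilon$. This proves (2) and (3).

To compare with the usual spectrum, let $W(\Omega)=\frac2\pi\int_0^\Omega\zeta$, and define $W_Y$ likewise. The matrix elements of $\Sigma_Y-\Sigma$ are $\frac12(E_{i'}-E_i)\langle i'|Y|i\rangle$. The triangle inequality then gives

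$$\big|\sqrt{W(\Omega)}-\sqrt{W_Y(\Omega)}\big|\le\tfrac12\Omega\sqrt{\chi_Y},\qquad \chi_Y=(iY|iY)/V .\tag{12}$$

For isolated dimers, $\chi_Y$ is of order $n/|\varepsilon_b|$. We have not bounded it in the interacting gas. Whenever it is finite, $W/\Omega$ and $W_Y/\Omega$ have the same limit as $\Omega\to0$, so $\zeta_Y(0)=\zeta(0)$. In addition, $W(\Omega)\le K\tilde\varepsilon+\frac12\Omega^2\chi_Y$.

***Monopole breathing mode—*** The scaling ansatz of Ref. [8] gives an upper bound $\omega_{\rm sc}$ on the hydrodynamic breathing frequency. In 2d, the virial identity $\int nV_{\rm ext}=\int P$ brings it to the form

$$\frac{\omega_{\rm sc}^2}{4\omega_0^2}-1=-\frac{\int d^2r\,\gamma_2}{2\int d^2r\,P}.$$

By (2), the magnitude of the right side is at most $K\int\tilde\varepsilon/\int P$. At $T=0$, Eq. (4) makes this ratio bounded across the whole crossover. Equation (1) alone allows $\omega_{\rm sc}^2/\omega_0^2$ to grow exponentially with $|g_2|$.

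***Apparent scale invariance—*** For the scaling function $\mathcal F=P/n\epsilon_F$ of Ref. [8], Eqs. (2) and (4) give

$$\Big|\frac{\partial\mathcal F}{\partial g_2}\Big|\le K\Big(\frac1{\mathcal L}+\frac{Ts}{\epsilon_F}\Big),\qquad \Big|\frac{\partial\ln\mathcal F}{\partial g_2}\Big|_{T=0}\le K .$$

This is a precise form of the conjectured slow variation, and it holds pointwise in the coupling.

At $T=0$, both $|\gamma_2|/n\epsilon_F$ and the total weight of $\zeta_Y/n\epsilon_F$ vanish in the BEC limit, at least as fast as $1/|g_2|$. Meanwhile the weight of $\zeta/n\epsilon_F$ diverges exponentially. The contact itself counts dimers: by (8), $|C/4\pi m-n|\varepsilon_b|/2|\le K\tilde\varepsilon$ in every stationary state.

The proof uses the dimension at one essential point. In 2d the norm of $B_j$ grows only logarithmically with the local particle number, which keeps the many-body terms in $H_2$ below the cost of compression.

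***Conclusions—*** The dimer binding energy cancels from the pressure, from the bulk modulus, and from a positive bulk viscosity sum rule, at all couplings and temperatures.

We have not evaluated $K$. Our bounds therefore do not predict the size of the shift near $g_2=0$, nor do they show that $\gamma_2/P\to0$. Like any sum rule, (3) limits the area under a low-frequency peak and not its height.

---

## Supplemental Material

***Sum of squares—*** Fix a balanced state $\psi$ and put $\mathcal E=\langle\psi|\tilde H|\psi\rangle$. For a family of translates $Z(x)$, define $\|Z\|_\psi^2=\int dx\,\|Z(x)\psi\|^2$.

We write $Z\approx Z'$ if $\|Z-Z'\|^2_\psi\le K\mathcal E$ for all $\psi$. This relation survives translation and left multiplication by bounded operators. In particular, if two bounded operators are $\approx0$, so is their commutator. Recall that $\|c(u)\|=\|u\|$, and note that $\|f_t\|^2=e^{-t}/4\pi t$.

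Put $u^*=2eu$, so that $f_t^*=-2\partial_tf_t$, and define

$$F_\uparrow[u](x)=c_\uparrow(u^*_x)-c^\dagger_\downarrow(u_x)\Delta(x),\qquad F_\downarrow[u](x)=c_\downarrow(u^*_x)+c^\dagger_\uparrow(u_x)\Delta(x).$$

At any cutoff,

$$2\mathcal E=\sum_\sigma\int_0^\infty dt\,\Big(\|F_\sigma[f_t]\|_\psi^2+\|c_\sigma(f_t)\Delta\|_\psi^2\Big).\tag{S1}$$

To verify this, expand the squares.

- The one-body terms give $\int dt\,4e^2e^{-2te}=2e$.
- The cross terms give $2\Delta^\dagger\int dt\,\partial_t[c_\downarrow(f_t)c_\uparrow(f_t)]+\text{h.c.}=-4Ub^\dagger b$.
- The remaining terms form anticommutators and give $2\Delta^\dagger\Delta\int dt\,\|f_t\|^2=2Ub^\dagger b$.

After the cutoff is removed, (S1) holds with $\ge$ by Fatou's lemma, which is all we need. It reproduces Goto's bound $\tilde H\ge0$, obtained in Ref. [11] by reflection positivity. Cancelling sixth-order terms through anticommutators is a known device in sum-of-squares methods [15].

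***Slow variation of the pair field—*** Consider functions $u=\int\eta(t)f_t\,dt$, with $\eta$ smooth and compactly supported in $(0,\infty)$. This class is closed under $u\mapsto u^*$. For such $u$, (S1) and the Cauchy–Schwarz inequality give

$$F_\sigma[u]\approx0,\qquad c_\sigma(u_x)\Delta(x)\approx0.$$

Fix a nonzero $f$ in this class. Let $h=f^*$ and $\lambda(x-y)=\langle h_x|f_y\rangle$, which is even and positive at the origin. Multiply $F_\downarrow[f](y)$ by $c_\uparrow(h_x)$, and $F_\uparrow[f](x)$ by $c_\downarrow(h_y)$. At fixed $x-y$ this gives

$$c_\downarrow(h_y)c_\uparrow(h_x)\approx\lambda\Delta(y)-c_\uparrow^\dagger(f_y)c_\uparrow(h_x)\Delta(y)\approx\lambda\Delta(x)-c_\downarrow^\dagger(f_x)c_\downarrow(h_y)\Delta(x).\tag{S2}$$

Setting $x=y$ shows that $\Delta$ is equivalent to a bounded operator:

$$\Delta(x)\approx\beta(x)\equiv c_\downarrow(h_x)c_\uparrow(h_x)/\lambda(0).$$

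Similarly, multiplying $F_\uparrow[f]$ by $c_\uparrow(f)$ gives $c_\uparrow(f_x)c_\uparrow(h_x)\approx0$.

The Gram matrix of $f$ and $h$ is invertible. So for $|x-y|$ below some fixed $z_0$, there is a combination $u$ of $f$ and $h$, with bounded coefficients, such that $\langle f_x|u_y\rangle=1$ and $\langle h_x|u_y\rangle=0$. Then

$$\big[c_\uparrow(f_x)c_\uparrow(h_x),\ c_\downarrow(u_y^*)+c_\uparrow^\dagger(u_y)\beta(y)\big]=-c_\uparrow(h_x)\beta(y).$$

Both entries of the commutator are bounded and $\approx0$. Hence $c_\uparrow(h_x)\Delta(y)\approx0$, and by spin symmetry $c_\downarrow(h_y)\Delta(x)\approx0$.

Decreasing $z_0$ so that $\lambda\ge\lambda(0)/2$, we obtain $\Delta(x)\approx\Delta(y)$ from (S2). Chaining steps of length at most $z_0$ gives

$$\|\Delta(\cdot+z)-\Delta\|_\psi\le K(1+|z|)\,\mathcal E^{1/2}.\tag{S3}$$

Next let $\phi=\frac12\int_0^\infty f_t\,dt$, whose Fourier transform is $1/(p^2+1)$. We claim that

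$$\tau_{\uparrow,\downarrow}(y)\equiv c_{\uparrow,\downarrow}(y)\mp c^\dagger_{\downarrow,\uparrow}(\phi_y)\Delta(y)=\tfrac12\int_0^\infty\! dt\,F_{\uparrow,\downarrow}[f_t](y)\approx0.\tag{S4}$$

The range $t\le1$ is controlled by (S1). For $t>1$ and $\frac12\le t'\le1$, the semigroup property gives

$$F_\downarrow[f_t](y)=\int dz\,f_{t-t'}(y-z)\Big\{F_\downarrow[f_{t'}](z)+c^\dagger_\uparrow(f_{t',z})\,[\Delta(y)-\Delta(z)]\Big\}.$$

Averaging over $t'$ and using (S1) and (S3), we get $\|F_\downarrow[f_t]\|_\psi\le K\sqrt t\,e^{-t/2}\mathcal E^{1/2}$. This is integrable in $t$, which proves (S4).

By (S4), $c_\downarrow(x+z)\beta(x)\approx-\beta(x)c_\uparrow^\dagger(\phi_{x+z})\Delta(x+z)$. The right side is a bounded operator times $c_\downarrow(h_x)\Delta(x+z)$. Since $c_\downarrow(h_x)\Delta(x)\approx0$, Eq. (S3) gives, for either spin,

$$\|c_\sigma(\cdot+z)\,\beta\|_\psi\le K(1+|z|)\,\mathcal E^{1/2}.\tag{S5}$$

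***Crowded configurations—*** Let $\Lambda$ be the disk of radius $R\ge1$ about $x$. Let $N_\Lambda$ count the particles in it, and let $\Pi_M$ project onto $N_\Lambda\ge M$. We show that

$$\int dx\,\Big[\int_\Lambda dy\,\|\Pi_1\Delta(y)\psi\|^2+\langle N_\Lambda^{3/2}\Pi_3\rangle\Big]\le KR^{10}\mathcal E .\tag{S6}$$

For the first term, replace $\Delta$ by $\beta$, use $\Pi_1\le N_\Lambda$, and apply (S5). The result is at most $KR^6\mathcal E$. Consequently

$$\mathcal E_\Lambda\equiv\int_\Lambda dy\Big[\|\Pi_1\Delta\psi\|^2+\sum_\sigma\Big(\|\tau_\sigma\psi\|^2+\int_0^1\!dt\,\|F_\sigma[f_t]\psi\|^2\Big)\Big]$$

satisfies $\int dx\,\mathcal E_\Lambda\le KR^6\mathcal E$.

For the second term, put $q_M=\langle\Pi_M\rangle$. Then

$$Mq_M\le\langle N_\Lambda\Pi_M\rangle=\sum_\sigma\int_\Lambda dy\,\|\Pi_{M-1}c_\sigma(y)\psi\|^2.$$

Insert (S4) and use $\Pi_2c^\dagger(u)=\Pi_2c^\dagger(u)\Pi_1$. This gives

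$$\langle N_\Lambda\Pi_3\rangle\le K\int_\Lambda dy\Big(\sum_\sigma\|\tau_\sigma\psi\|^2+\|\Pi_1\Delta\psi\|^2\Big),\tag{S7}$$

with $K$ independent of the region. In particular, $q_3\le K\mathcal E_\Lambda$.

For large $M$ we instead insert, with $0<t\le1$,

$$c_\downarrow(y)=c_\downarrow(f_{t,y})+\tfrac12\int_0^tdt'\,\big[F_\downarrow[f_{t'}](y)-c_\uparrow^\dagger(f_{t',y})\Delta(y)\big],$$

and its spin partner. We have $\Pi_{M-1}c(u)=\Pi_{M-1}c(u)\Pi_{M-1}$ and $\int_0^t\|f_{t'}\|dt'\le K\sqrt t$. Therefore

$$Mq_M\le K_0\big(R^2t^{-1}q_{M-1}+t\,\mathcal E_\Lambda\big),$$

with a fixed $K_0\ge1$.

For $M\ge4K_0R^2$, choose $t=4K_0R^2/M$. Then

$$M^2q_M\le\tfrac12(M-1)^2q_{M-1}+KR^2\mathcal E_\Lambda.$$

For smaller $M\ge3$, use $q_M\le q_3$. By induction,

$$q_M\le KR^4\mathcal E_\Lambda/M^2\qquad(M\ge3).\tag{S8}$$

Summing with weight $M^{1/2}$ proves (S6).

***Commutators—*** The kernel of $B_j(x)$, viewed as a one-particle operator, is

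$$\kappa_j=\int dt\,\frac{t^{j-1}}{(j-1)!}\,e^{-te}G_xe^{-te}.$$

In terms of total and relative momenta it is $\hat G(q)\,(p^2+1+q^2/4)^{-j}$.

The equations of motion are $[c_{\uparrow,\downarrow},\tilde H]=e\,c_{\uparrow,\downarrow}\mp c^\dagger_{\downarrow,\uparrow}\Delta$. With $B_0\equiv0$, they give

$$[B_j,\tilde H]=B_{j-1}+\int dy\,G_j(y-x)\Delta(y)+\mathcal N_j,\qquad \mathcal N_j=\sum_\sigma\int dy\,c^\dagger_\sigma(y)\,c_\sigma\big(\kappa_j(y,\cdot)\big)\Delta(y).$$

For $j=1$, the divergent terms $\pm U^{-1}\int G\Delta$ from the kinetic and interaction energies cancel. The functions $G_j$ decay exponentially, since

$$4\pi\hat G_1=\hat G\ln(1+q^2/4),\qquad 4\pi\hat G_j=-\hat G\,\frac{(1+q^2/4)^{1-j}}{j-1}\quad(j=2,3).$$

We also need

$$[\Delta(y),B_j^\dagger(x)]=\delta_{j1}G(y-x),\qquad [B_j(x),B_k^\dagger(x')]=\operatorname{Tr}\mathsf t-\sum_\sigma\iint \mathsf t(y,z)\,c_\sigma^\dagger(y)c_\sigma(z).$$

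Here $\mathsf t$ is the product of the kernels of $B_k(x')$ and $B_j(x)$. In the first commutator, only the logarithmically divergent part of $\kappa_1(y,y)$ survives multiplication by $U\to0$.

Thus $[\tilde H,Y]=X_2+X_3$. The two-body part $X_2$ consists of terms $B^\dagger B$, $\Delta^\dagger B$ and their adjoints, and

$$X_3=\sum_{jk}\Gamma_{jk}\int dx\,(\mathcal N_j^\dagger B_k-B_j^\dagger\mathcal N_k).$$

Each of $H_1$ and $H_2$ is then a sum of terms of two kinds:

- **(a)** one- and two-body terms with real kernels, of the forms $N$, $\hat C$, $B^\dagger B$ and $\Delta^\dagger B+\text{h.c.}$;
- **(b)** the terms $X_3$ and $[X_3,Y]$, and the terms $B^\dagger(c^\dagger\mathsf t\,c)B$ and $\Delta^\dagger(c^\dagger\mathsf t\,c)B+\text{h.c.}$ coming from $[X_2,Y]$.

We show that each kind is $O(\mathcal E)$.

***One- and two-body terms—*** For real, exponentially decaying $\alpha\in L^2$, define $a[\alpha](z)=c_\downarrow(z)c_\uparrow(\alpha_z)$. Integrating (S5) against $\alpha$ gives $c_\uparrow(\alpha_z)\Delta(z)\approx0$. Substituting (S4) for $c_\downarrow(z)$, we obtain

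$$a[\alpha]=-c_\uparrow(\alpha)\tau_\downarrow+\langle\alpha|\phi\rangle\Delta-c_\uparrow^\dagger(\phi)c_\uparrow(\alpha)\Delta\approx\langle\alpha|\phi\rangle\Delta .$$

Every $B_j$, smeared or not, has the form $A(x)=\int dv\,a[\alpha^v](x+v)$ with $\|e^{c|r|}\alpha^v\|\le Ke^{-c|v|}$. Put $\bar\alpha=\int dv\,\alpha^v$ and $\mu_A=\langle\bar\alpha|\phi\rangle$. By (S3),

$$A\approx\mu_A\Delta.\tag{S9}$$

Write $\{A,A'\}_\psi=\operatorname{Re}\int dx\,\langle A\psi|A'\psi\rangle$. Three reductions follow.

First, by (S9),

$$\{A,A'\}_\psi=\mu_A\{\Delta,A'\}_\psi+\mu_{A'}\{\Delta,A\}_\psi-\mu_A\mu_{A'}\|\Delta\|_\psi^2+O(\mathcal E).$$

Second, $\{\Delta,A\}_\psi=\{\Delta,a[\bar\alpha]\}_\psi+O(\mathcal E)$. Indeed, the difference is $\int dv\,\{\Delta(\cdot-v)-\Delta,\,a[\alpha^v]\}_\psi$. Replacing $a[\alpha^v]$ by $\langle\alpha^v|\phi\rangle\Delta$ costs $O(\mathcal E)$. What remains is $O(\mathcal E)$ by (S3), because

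$$\{\Delta(\cdot-v)-\Delta,\Delta\}_\psi=-\tfrac12\|\Delta(\cdot-v)-\Delta\|_\psi^2 .$$

Third, expanding $\|\tau_\downarrow\|^2_\psi=O(\mathcal E)$ gives

$$\langle N\rangle/2=2\{\Delta,a[\phi]\}_\psi-\|\phi\|^2\|\Delta\|_\psi^2+O(\mathcal E).$$

So the sum of the terms (a) in $H_1$, or in $H_2$, equals

$$\{\Delta,a[\alpha]\}_\psi+\mu\|\Delta\|^2_\psi+O(\mathcal E)\tag{S10}$$

for some real $\alpha$ and $\mu$ that do not depend on $N$.

We determine $\alpha$ and $\mu$ in the two-particle sector, where the terms (b) vanish. By (6), $H_1d=H_2d=0$. The remainder in (S10) also annihilates $d$, since it is bounded by $K\tilde H$ and $\tilde Hd=0$. Hence the explicit part of (S10) annihilates $d$.

Its matrix element between $d$ and a smooth pair state $\chi$ at rest, for which $\Delta\chi=0$, is proportional to $\langle\chi|\alpha\rangle$. Thus $\alpha=0$. Its expectation value in $d$ then gives $\mu=0$. The terms (a) therefore sum to $O(\mathcal E)$.

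***Three- and four-body terms—*** Split each kernel into pieces labeled by the smallest integer $R$ such that all its arguments lie within $R$ of its center. Let $\Lambda$ be a disk containing the pieces under consideration. We work in the sector $N_\Lambda=\nu$ and write $\|\Delta\psi\|_\Lambda^2=\int_\Lambda dy\,\|\Delta(y)\psi\|^2$.

Take a pair annihilator with singular value decomposition $\sum_i\sigma_i\,c_\downarrow(v_i)c_\uparrow(u_i)$. Its norm is at most

$$\min\Big\{\sum_i\sigma_i,\ \Big(\nu\sum_i\sigma_i^2\Big)^{1/2}\Big\},$$

because each mode has occupation at most one and the occupations sum to at most $\nu$.

The $R$-th piece of $e^{-te}G_xe^{-te}$ has trace norm at most $Ke^{-cR-ct}/t$. Its Hilbert–Schmidt norm is at most $Ke^{-cR-ct}/\sqrt t$. Integrating the smaller of the two bounds over $t$ gives

$$\|B_j^{(R)}\|\le Ke^{-cR}\ln(2+\nu).\tag{S11}$$

In the same way, $\sup_y\|\kappa_j^{(R)}(y,\cdot)\|\le Ke^{-cR}$. The Cauchy–Schwarz inequality in $y$ then yields

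$$|\langle\chi|\mathcal N_j^{(R)}\psi\rangle|\le Ke^{-cR}\,\nu^{1/2}\,\|\chi\|\,\|\Delta\psi\|_\Lambda .\tag{S12}$$

The kernel $\mathsf t$ is a product of Hilbert–Schmidt kernels. Its pieces therefore have trace norms that decay exponentially in their radii and in $|x-x'|$, and these trace norms bound $c^\dagger\mathsf t\,c$.

Finally, (S11) and the commutator $[\Delta,B^\dagger]$ show that a piece $Y^{(R')}$ of the density of $Y$ obeys

$$\|Y^{(R')}\psi\|\le Ke^{-cR'}\ln^2(2+\nu)\,\|\psi\|,$$

$$\|\Delta Y^{(R')}\psi\|_\Lambda\le Ke^{-cR'}\ln^2(2+\nu)\,\big(\|\Delta\psi\|_\Lambda+\|\psi\|\big).$$

In $[X_3,Y]$ only overlapping pieces contribute, and we bound the two products separately. Every piece of a term (b) conserves $N_\Lambda$. It vanishes for $\nu\le2$, because it contains a normal-ordered factor that annihilates three particles in $\Lambda$.

Let $\bar R$ be the sum of the radii of the factors in a piece. We can take $\Lambda$ to have radius at most $K\bar R$. For $\nu\ge3$, the estimates above bound the expectation value of the piece in the component $\psi_\nu$ by

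$$Ke^{-c\bar R}\,\nu^{1/2}\ln^3\!\nu\;\|\psi_\nu\|\big(\|\Delta\psi_\nu\|_\Lambda+\|\psi_\nu\|\big)\le Ke^{-c\bar R}\big(\|\Delta\psi_\nu\|_\Lambda^2+\nu^{3/2}\|\psi_\nu\|^2\big).$$

Summing over $\nu\ge3$ produces the integrand of (S6). Integrating over the centers gives $\mathcal E$ times a power of $\bar R$, and the factor $e^{-c\bar R}$ makes the sum over radii converge. The terms (b) are therefore $O(\mathcal E)$, which proves (8).

These estimates also show that, at fixed $N$ and $V$, $Y$ is bounded and its commutators with $\tilde H$ are form bounded. Hence $e^{\delta Y}$ preserves the form domain, and the expansion (7) is legitimate.

***Ground-state energy—*** It remains to prove (4). Let $\tilde\varepsilon_0(n)$ be the ground-state value of $\tilde\varepsilon$, in units $a_2=1$.

*Upper bound.* The BCS trial state gives $\tilde\varepsilon_0\le n\epsilon_F/2$ at every coupling [16].

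For $g_2\ll-1$, cut the dimer wavefunction off smoothly at $r=R\equiv4|g_2|$. This costs at most $Ke^{-R}=O(n^2)$ per dimer. Place the dimer centers in the ground state of hard-disk bosons of mass 2 and diameter $3R$. Different pairings then have disjoint supports, so antisymmetrization does not change the energy.

Lieb and Yngvason [17] proved that hard disks of mass $M$, diameter $a$ and density $n_B$ have energy per particle $2\pi n_B[1+o(1)]/M|\ln n_Ba^2|$ as $n_Ba^2\to0$. Hence $\tilde\varepsilon_0\le Kn^2/\mathcal L$ at all couplings.

The free energy decreases with temperature, so $\tilde\varepsilon-nTs\le\tilde\varepsilon_0$. This is the first part of (4).

*Lower bound.* For $n\ge1$, apply (S8) to unit disks and average over their centers. This gives $\pi n\le M+K\tilde\varepsilon_0/M$ for integer $M\ge2$. Choosing $M=\lfloor2n\rfloor$ gives $\tilde\varepsilon_0\ge cn^2$.

For $n<1$, we follow Dyson's approach to dilute gases [18]. Tile the box with squares $\Lambda$ of side $\ell=2/\sqrt n$. Use $N_\Lambda\le2+N_\Lambda\Pi_3$ and (S7), and replace $\Delta$ by $\beta$.

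Now regard $\beta(y)\psi$ as a function $\chi(y)$, with the remaining particles held fixed. Because of $\Pi_1$, one of them lies at a point $z\in\Lambda$. The 2d Poincaré inequality gives

$$\int_\Lambda|\chi|^2\le K\ell^2\ln\ell\,\Big(\int_\Lambda|\nabla\chi|^2+\int_{\Lambda\cap\{|y-z|\le1\}}|\chi|^2\Big).$$

After summation, the last term is $O(\mathcal E)$ by (S5). The gradient term is $O(\mathcal E)$ by (S9), since $\nabla\beta$ has $\bar\alpha=0$. Therefore $n\le2/\ell^2+K\tilde\varepsilon_0\,\ell^2\ln\ell$. Together with the case $n\ge1$, this gives $\tilde\varepsilon_0\ge cn^2/\mathcal L$.

*Pressure.* The two bounds imply $M\tilde\varepsilon_0(n/M)\le\frac12\tilde\varepsilon_0(n)$ for a sufficiently large universal $M$. Convexity in $n$ then gives

$$P\ge\frac{\tilde\varepsilon_0(n)-M\tilde\varepsilon_0(n/M)}{M-1}\ge\frac{\tilde\varepsilon_0(n)}{2M}.$$

Together with $P\le K\tilde\varepsilon_0$, this completes the proof of (4).

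---

**References**

[1] L. P. Pitaevskii and A. Rosch, Phys. Rev. A **55**, R853 (1997).

[2] D. T. Son, Phys. Rev. Lett. **98**, 020604 (2007).

[3] M. Olshanii, H. Perrin, and V. Lorent, Phys. Rev. Lett. **105**, 095302 (2010).

[4] J. Hofmann, Phys. Rev. Lett. **108**, 185303 (2012).

[5] E. Vogt *et al.*, Phys. Rev. Lett. **108**, 070404 (2012).

[6] M. Holten *et al.*, Phys. Rev. Lett. **121**, 120401 (2018).

[7] T. Peppler *et al.*, Phys. Rev. Lett. **121**, 120402 (2018).

[8] E. Taylor and M. Randeria, Phys. Rev. Lett. **109**, 135301 (2012).

[9] Y. Nishida, arXiv:1904.12832; T. Enss, arXiv:1904.12772; K. Fujii and T. Enss, arXiv:2208.03353.

[10] K. Fujii and Y. Nishida, Phys. Rev. A **102**, 023310 (2020).

[11] Y. Goto, arXiv:2612.22150, Theorem 1.2.

[12] G. Dell'Antonio, R. Figari, and A. Teta, Ann. Inst. Henri Poincaré A **60**, 253 (1994).

[13] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950).

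[14] M. P. Allen, Mol. Phys. **52**, 705 (1984).

[15] M. B. Hastings, arXiv:2412.03564.

[16] M. Randeria, J.-M. Duan, and L.-Y. Shieh, Phys. Rev. Lett. **62**, 981 (1989).

[17] E. H. Lieb and J. Yngvason, J. Stat. Phys. **103**, 509 (2001).

[18] F. J. Dyson, Phys. Rev. **106**, 20 (1957).
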